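# One barrier for the Porretta–Priola Lipschitz estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Porretta and Priola proved that viscosity solutions of linear and fully nonlinear parabolic equations with unbounded, rough coefficients become globally Lipschitz at positive times, even for unbounded data. Their proof combines a gradient estimate in terms of the oscillation with a separate estimate of the oscillation. We obtain both from a single comparison with one explicit travelling-wave barrier. The proof removes one of their hypotheses and gives the bound $\operatorname{Lip}u(t)\le \Gamma e^{Lt}\,\omega(\sqrt{\lambda t})/\sqrt{\lambda t}$ for every concave modulus $\omega$ of the initial datum.

## 1. The theorem

### Setting

Let $Q=(0,T)\times\mathbb R^N$, and let $F$ be continuous and degenerate elliptic. A *solution* is a continuous viscosity solution of
$$u_t+F(t,x,Du,D^2u)=0. \tag{1}$$
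For a time interval $I$, put
$$\operatorname{osc}_I u=\sup\{|u(t,x)-u(t,y)|:\ t\in I,\ |x-y|\le1\}.$$
We use two hypotheses. In the first, $\lambda>0$, $R\in(0,\infty]$, and $\eta\ge0$ is any finite function.

**(S$_R$)** Let $t\in(0,T)$, $0<r=|x-y|<R$, $\mu>0$, $\nu\ge0$ and $p=\mu(x-y)$. If the symmetric matrices $X,Y$ satisfy
$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le\mu|\xi-\zeta|^2+\nu(|\xi|^2+|\zeta|^2)\qquad(\xi,\zeta\in\mathbb R^N), \tag{2}$$
then
$$F(t,y,p,Y)-F(t,x,p,X)\le\lambda\operatorname{tr}(X-Y)+H(r,|p|)+\nu\,\eta(t,x,y).$$

**(Ly)** There are $\varepsilon_0>0$ and $\varphi\in C^{1,2}(\overline Q)$, with $\varphi\to\infty$ as $|x|\to\infty$ uniformly in $t$, such that for all $t,x,p,X$ and $0<\varepsilon\le\varepsilon_0$,
$$\varepsilon\varphi_t+F(t,x,p+\varepsilon D\varphi,X+\varepsilon D^2\varphi)\ge F(t,x,p,X).$$

We write $u=o(\varphi)$ if $u/\varphi\to0$ as $|x|\to\infty$, uniformly in $t$. In the main theorem
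$$H(r,s)=g(r)s,\qquad 0\le g\in C(0,R)\cap L^1(0,1),\qquad \Gamma:=\exp\Big(\frac1{4\lambda}\int_0^1g\Big). \tag{3}$$
With this choice, (S$_1$) and (Ly) are Hypotheses 1.2 and 1.3 of [PP], except that we do not need the endpoint $r=1$.

### Previous results

Priola and Wang [PW] proved, by probabilistic coupling, the bound $\operatorname{Lip}u(t)\le C\|u_0\|_\infty/\sqrt{t\wedge1}$ for linear diffusion semigroups with singular unbounded coefficients. Porretta and Priola extended it to nonlinear equations and unbounded data. Their main theorem [PP, Theorem 1.4], whose linear case is [PP, Theorem 1.1], assumes (Ly) and (3) and has two parts.

1. Under (S$_1$), a solution with bounded oscillation satisfies $\operatorname{Lip}u(t)\le C/\sqrt{t\wedge1}$. The constant depends on $\lambda$, $g$ and $\operatorname{osc}_{(t/2,\,T\wedge3t/2)}u$.
2. Assume (S$_\infty$), $g(r)=O(r)$ at infinity, and $rg(r)\to0$ as $r\to0$. Suppose that $u=o(\varphi)$ and $|u(0,x)-u(0,y)|\le k_0+k_\alpha|x-y|^\alpha+k_1|x-y|$, with $0<\alpha<1$. Then $u$ has bounded oscillation and
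$$\operatorname{Lip}u(t)\le c(T,\lambda,g,\alpha)\Big(\frac{k_0}{\sqrt{t\wedge1}}+\frac{k_\alpha}{(t\wedge1)^{(1-\alpha)/2}}+k_1\Big).$$

Later work applies related methods to other classes of equations; see [LN, CLN, DN, Co, PR]. Andrews and Clutterbuck [AC] and Li [Li] bound moduli of continuity by solutions of one-dimensional equations, in settings such as periodic solutions and bounded domains. I know of no proof of the full theorem above other than the original one.

### What is new

**Theorem 1.** *Assume (Ly) and (3), and let $u$ be a solution in $Q$.*

*(i) Assume (S$_1$). If $0<t_0<T$ and $m=\operatorname{osc}_{[t_0/2,t_0]}u<\infty$, then*
$$\operatorname{Lip}u(t_0)\le\Gamma m\Big(1+\sqrt{\frac{2}{\lambda t_0}}\Big).$$

*(ii) Assume (S$_\infty$) and $g(r)\le Lr$ for $r\ge1$. Suppose that $u\in C(\overline Q)$, $u=o(\varphi)$, and*
$$|u(0,x)-u(0,y)|\le\omega(|x-y|)\qquad(x,y\in\mathbb R^N), \tag{4}$$
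*where $\omega:[0,\infty)\to[0,\infty)$ is concave and $\omega(0)>0$ is allowed. Then $\operatorname{osc}_{[0,T]}u<\infty$, and for $0<t_0\le T$,*
$$\operatorname{Lip}u(t_0)\le\Gamma e^{Lt_0}\,\frac{\omega(\sqrt{\lambda t_0})}{\sqrt{\lambda t_0}}.$$

Part (i) gives statement 1. Part (ii), with $\omega(r)=k_0+k_\alpha r^\alpha+k_1r$, gives statement 2 with $c=\Gamma e^{LT}\max(1,\lambda^{-1/2})$. The hypothesis $rg(r)\to0$ is not needed, and $c$ does not depend on $\alpha$.

The main contribution is the proof. The proof in [PP] has three stages.

- A doubling argument bounds the gradient by the oscillation. It uses a boundary value problem for an ODE and a compactness argument for matrices (Theorems 3.3 and 4.5, Remark 2.3).
- A second doubling argument bounds the oscillation. It uses a five-parameter test function, another ODE, several cases, and an iteration over short time intervals (Lemmas 3.16 and 4.15).
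- The second estimate is inserted into the first at scale $\sqrt t$ (Theorem 3.21, Corollary 4.18).

Here the single barrier (8) leads directly from the initial datum to the Lipschitz bound. It works at all distances, on the whole time interval, and for both parts of the theorem. The oscillation bound is a by-product.

The comparison step is not new in principle. It is the method of Ishii and Lions [IL], in the one-dimensional form of [AC, Li], with the Lyapunov penalization of [PP]; compare [PP, Appendix A]. Its trace estimate is the analytic form of reflection coupling [LR]. We prove this step in full.

Sections 2 and 3 contain the complete proof, including the linear case. Section 4 is not needed for Theorem 1. It derives the more technical versions stated in the body of [PP].

## 2. Comparison with a function of the distance

The only result we quote is the standard theorem on sums, which [PP] also uses. For smooth functions it is the derivative test at a maximum. Below, $\overline{\mathcal P}^{2,\pm}$ are the closed parabolic semijets.

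**Theorem on sums** [CIL, Theorem 8.3]. *Let $u_1,u_2$ be solutions of equations of the form (1), with possibly different continuous nonlinearities. Suppose that $u_1(t,x)-u_2(t,y)-\chi(t,x,y)$ has an interior local maximum at a point near which $\chi$ is $C^{1,2}$. Then at that point, for every $\nu>0$, there are*
$$(a_1,D_x\chi,X)\in\overline{\mathcal P}^{2,+}u_1(t,x),\qquad (a_2,-D_y\chi,Y)\in\overline{\mathcal P}^{2,-}u_2(t,y)$$
*such that $a_1-a_2=\chi_t$ and $\operatorname{diag}(X,-Y)\le D^2_{(x,y)}\chi+\nu I$.*

The one-sided bounds on time derivatives required in [CIL] hold because $u_1$ and $u_2$ solve equations with continuous nonlinearities.

In the next lemma $H$ is arbitrary. If $R=\infty$, then $r\le R$ means $r<\infty$, and conditions at $r=R$ are void.

**Lemma 2.** *Assume (S$_R$) and (Ly). Let $0<\tau\le T$, and let $u\in C([0,\tau]\times\mathbb R^N)$ be a solution for $0<t<\tau$. Let $\psi(t,r)\ge0$ be continuous for $0\le t\le\tau$, $0\le r\le R$, and $C^{1,2}$ in the interior, with $\psi_r>0\ge\psi_{rr}$. For $r=|x-y|\le R$, put*
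$$w(t,x,y)=u(t,x)-u(t,y)-\psi(t,r).$$
*Suppose that:*

- *(a) $w\le0$ when $t=0$ or $r=R$;*
- *(b) $w$ is bounded above, or $u=o(\varphi)$;*
- *(c) $\psi_t\ge4\lambda\psi_{rr}+H(r,\psi_r)$ wherever $t<\tau$ and $w>0$.*

*Then $w\le0$.*

*Proof.* After adding a constant, $\varphi\ge0$. Suppose that $w>0$ somewhere. By continuity this also happens at some $t<\tau$. So for small $\varepsilon\in(0,\varepsilon_0]$ the function
$$w-\varepsilon\varphi(t,x)-\varepsilon\varphi(t,y)-\frac{\varepsilon}{\tau-t}$$
takes a positive value. By (b), it tends to $-\infty$ as $|x|+|y|\to\infty$ or $t\to\tau$. It therefore attains a positive maximum at some $(t,x,y)$. There $w>0$, so (a) and $\psi\ge0$ give $t>0$ and $0<r<R$.

Complete $e_1=(x-y)/r$ to an orthonormal basis $e_1,\dots,e_N$. Put $\mu=\psi_r/r$ and $p=\mu(x-y)$, so that $|p|=\psi_r$. Apply the theorem on sums to
$$u_1=u-\varepsilon\varphi,\qquad u_2=u+\varepsilon\varphi,\qquad \chi=\psi(t,|x-y|)+\frac{\varepsilon}{\tau-t}.$$
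We obtain jets $(a_1,p,X)$ and $(a_2,p,Y)$ with
$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le\psi_{rr}\big((\xi-\zeta)\cdot e_1\big)^2+\mu\sum_{i\ge2}\big((\xi-\zeta)\cdot e_i\big)^2+\nu(|\xi|^2+|\zeta|^2).$$
Since $\psi_{rr}\le0$, this implies (2). Summing it over $(\xi,\zeta)=(e_1,-e_1),(e_2,e_2),\dots,(e_N,e_N)$ gives
$$\operatorname{tr}(X-Y)\le4\psi_{rr}+2N\nu.$$

Because $u$ is a solution,
$$a_1+\varepsilon\varphi_t+F(t,x,p+\varepsilon D\varphi,X+\varepsilon D^2\varphi)\le0,$$
$$a_2-\varepsilon\varphi_t+F(t,y,p-\varepsilon D\varphi,Y-\varepsilon D^2\varphi)\ge0,$$
with $\varphi$ evaluated at $(t,x)$ and $(t,y)$ respectively. Use (Ly) at $(p,X)$ in the first line and at $(p-\varepsilon D\varphi,Y-\varepsilon D^2\varphi)$ in the second. This gives $a_1+F(t,x,p,X)\le0\le a_2+F(t,y,p,Y)$. Hence, by (S$_R$),
$$\psi_t+\frac{\varepsilon}{(\tau-t)^2}=a_1-a_2\le4\lambda\psi_{rr}+H(r,\psi_r)+\nu\big(2N\lambda+\eta(t,x,y)\big).$$
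The point $(t,x,y)$ does not depend on $\nu$. Letting $\nu\to0$ contradicts (c). ∎

## 3. The barrier

Assume either that $R\le1$ and $L=0$, or that $R=\infty$ and $g(r)\le Lr$ for $r\ge1$. Write
$$\mathcal A=\partial_t-4\lambda\,\partial_r^2-g(r)\,\partial_r .$$
For $H(r,s)=g(r)s$, the inequality in (c) reads $\mathcal A\psi\ge0$.

**A change of distance absorbs $g$.** Define
$$z(t,r)=e^{Lt}\int_0^r\exp\Big(\frac1{4\lambda}\int_s^R\big(g(\theta)-L\theta\big)^+d\theta\Big)\,ds .$$
Apart from the factor $e^{Lt}$, this is the classical scale function of a one-dimensional diffusion. Such concave distances are familiar in coupling arguments [Eb], and a related one occurs in [PP, Lemma 3.16].

The inner integral lies between $0$ and $\int_0^1g$. Therefore
$$z(t,0)=0,\qquad 1\le z_r\le\Gamma e^{Lt},\qquad 4\lambda z_{rr}=-(g-Lr)^+z_r\le0. \tag{5}$$
In particular $z\ge rz_r\ge r$, and so
$$\mathcal Az=Lz-\min(g,Lr)\,z_r\ge L(z-rz_r)\ge0. \tag{6}$$

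**A travelling wave gives the smoothing.** Fix $\tau>0$ and put
$$\delta=\sqrt{\lambda\tau},\qquad E=\exp\Big(\frac t\tau-1-\frac z{2\delta}\Big).$$
In the variables $(t,z)$, the function $1-E$ solves the heat equation $W_t=4\lambda W_{zz}$, and its zero reaches $z=0$ exactly at time $\tau$. In the variables $(t,r)$, the function $E$ is convex in $r$, and (5) and (6) give
$$\mathcal AE=E\Big(\frac{1-z_r^2}{\tau}-\frac{\mathcal Az}{2\delta}\Big)\le0. \tag{7}$$

For $k>0$, $\ell\ge0$ and $0\le t\le\tau$, the barrier is
$$\boxed{\ \psi=2k(1-E)+\ell z\ } \tag{8}$$
It is concave in $r$, and $\mathcal A\psi\ge0$ by (6) and (7). Since $E\le1$ and $E(0,r)\le e^{-1}<\frac12$,
$$\psi(t,r)\ge\ell r,\qquad \psi(0,r)\ge k+\ell r. \tag{9}$$
Since $E(\tau,0)=1$ and $\psi_r=(kE/\delta+\ell)z_r$,
$$\psi(\tau,0)=0,\qquad 0<\psi_r\le K:=\Gamma e^{L\tau}\,\frac{k+\ell\delta}{\delta}. \tag{10}$$

### Proof of Theorem 1

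Whenever (a) and (b) hold for this $\psi$, Lemma 2 and (10) give
$$u(\tau,x)-u(\tau,y)\le K|x-y|\qquad(|x-y|\le R).$$
Exchanging $x$ and $y$, and subdividing segments, we get $\operatorname{Lip}u(\tau)\le K$. If $k=0$ below, use $k>0$ and let $k\to0$.

(i) Translate time so that $[t_0/2,t_0]$ becomes $[0,\tau]$, with $\tau=t_0/2$. Take $R=1$, $L=0$ and $k=\ell=m$. By (9), $\psi\ge m$ when $t=0$ or $r=1$, so (a) holds. Condition (b) holds because $w\le m$. The constant $K$ is the stated bound.

(ii) Take $R=\infty$ and $\tau=t_0$. Let $k+\ell r$ be a supporting line of $\omega$ at $r=\delta$. It lies above $\omega\ge0$ on $[0,\infty)$, so $k,\ell\ge0$. Condition (a) follows from (4) and (9), and (b) is assumed. Since $k+\ell\delta=\omega(\delta)$, the constant $K$ is again the stated bound.

For $\tau=T$, the same comparison gives
$$|u(t,x)-u(t,y)|\le\psi(t,|x-y|)\le2k+\ell\,\Gamma e^{LT}|x-y|\qquad(0\le t\le T).$$
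Thus $u$ has bounded oscillation. ∎

### The linear case

Theorem 1.1 of [PP] concerns $u_t=Au$, where
$$Au=\operatorname{tr}\big((\lambda I+\sigma^2)D^2u\big)+b\cdot Du$$
has continuous coefficients and $\sigma$ is symmetric. The coefficients may also depend on $t$. With the Hilbert–Schmidt norm, the assumptions are
$$\|\sigma(x)-\sigma(y)\|^2+(b(x)-b(y))\cdot(x-y)\le|x-y|\,g(|x-y|)$$
and $A\varphi\le\varphi_t+M\varphi$, for some $\varphi\in C^{1,2}(\overline Q)$ tending to infinity uniformly in $t$.

Then (Ly) holds with $e^{Mt}\varphi$, and this replacement does not affect the condition $u=o(\varphi)$. Summing (2) over $(\xi,\zeta)=(\sigma(x)e_i,\sigma(y)e_i)$ gives
$$\operatorname{tr}\big(\sigma(x)^2X-\sigma(y)^2Y\big)\le\mu\|\sigma(x)-\sigma(y)\|^2+\nu\big(\|\sigma(x)\|^2+\|\sigma(y)\|^2\big).$$
Adding $\lambda\operatorname{tr}(X-Y)+(b(x)-b(y))\cdot p$ to both sides gives (S$_R$) with $H(r,s)=g(r)s$. So Theorem 1 contains [PP, Theorem 1.1].

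## 4. Sources, superlinear terms and a weaker Lyapunov condition

The body of [PP] allows three further features.

- There may be a continuous source $h(t,x)$. We absorb it into $F$, which adds a bound for $|h(t,x)-h(t,y)|$ to $H$.
- The function $H$ may grow superlinearly in the gradient.
- Hypothesis (Ly) is weakened as follows [PP, Hypothesis 4.4].

**(Ly′)** For every $\Lambda\ge0$ there are $\varphi_\Lambda$ and $\varepsilon_0(\Lambda)$ as in (Ly), with the inequality required only for $|p|\le\Lambda+\varepsilon|D\varphi_\Lambda|$.

The proof of Lemma 2 used (Ly) only at the gradients $p$ and $p-\varepsilon D\varphi$, where $|p|=\psi_r$. So *Lemma 2 holds under (Ly′), with $\varphi=\varphi_\Lambda$, whenever $\psi_r\le\Lambda$.* All our barriers have bounded slope, so no further doubling argument is needed.

**Theorem 3.** *Assume (S$_R$) and (Ly′), and let $u$ be a solution in $Q$.*

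*(i) Let $R\le1$ and $H(r,s)=g(r)s+h_0+\beta(rs)s^2$. Here $g$ is as in Theorem 1(i), $h_0\ge0$, and $\beta\ge0$ is nondecreasing. If $0<\tau<t_0<T$ and $m=\operatorname{osc}_{[t_0-\tau,t_0]}u<\infty$, then*
$$\operatorname{Lip}u(t_0)\le\Gamma e^{m\beta(m)/(4\lambda)}\Big(\frac{m+h_0\tau}{\sqrt{\lambda\tau}}+\frac mR\Big).$$
*For this, (S$_R$) is needed only at times in $(t_0-\tau,t_0)$.*

*In (ii) and (iii), let $R=\infty$, let $g$ and $\omega$ be as in Theorem 1(ii), and let $u\in C(\overline Q)$ satisfy (4). There is $\Lambda$, depending only on $T,\lambda,\omega$ and the data defining $H$, such that the following hold if $u=o(\varphi_\Lambda)$.*

*(ii) If $H(r,s)=g(r)s+\tilde\omega(r)$, with $\tilde\omega\ge0$ concave on $[0,\infty)$, then for $0<t_0\le T$,*
$$\operatorname{Lip}u(t_0)\le\Gamma e^{Lt_0}\,\frac{\omega(\delta)+t_0\,\tilde\omega(\delta)}{\delta},\qquad\delta=\sqrt{\lambda t_0}.$$

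*(iii) If $H(r,s)=g(r)s+h_0+h_1r+(c_0+c_1(rs)^{q-1})s^2$, with nonnegative constants and $1<q<2$, then $\operatorname{osc}_{[0,T]}u$ is bounded in terms of the same data. Hence (i) applies, with $h_0+h_1$ in place of $h_0$.*

*Proof.* Given $h_0,h_1\ge0$, enlarge the barrier (8) to
$$\Psi=\psi+h_0\big(2\tau(1-E)-(\tau-t)\big)+h_1tz .$$
For $\theta=1-t/\tau\in[0,1]$ we have $2(1-E)\ge2(1-e^{-\theta})\ge\theta$. Thus $\Psi\ge\psi+h_1tz$, and $\Psi$ satisfies (9). It is concave in $r$, and (5)–(7) give
$$\mathcal A\Psi\ge h_0+h_1r,\qquad \Psi(\tau,0)=0,\qquad 0<\Psi_r\le\Gamma e^{L\tau}\,\frac{k+\ell\delta+\tau(h_0+h_1\delta)}{\delta}. \tag{11}$$
As before, the case $k=0$ follows by a limit.

(i) Translate $[t_0-\tau,t_0]$ to $[0,\tau]$. Take $L=h_1=0$, $k=m$ and $\ell=m/R$. Fix $\kappa>\beta(m)/(4\lambda)$ and use the Hopf–Cole transform
$$V=\kappa^{-1}\log\big(1+\kappa e^{\kappa m}\Psi\big).$$
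The function $V$ is nonnegative and concave in $r$, with $V(\tau,0)=0$ and $0<V_r\le e^{\kappa m}\Psi_r$.

We apply Lemma 2 to $V$. Since $1+\kappa me^{\kappa m}\ge e^{\kappa m}$, we have $V\ge m$ wherever $\Psi\ge m$. This gives (a), and (b) holds because $w\le m$. Where $w>0$ we have $rV_r\le V<m$, and so
$$\mathcal AV=4\lambda\kappa V_r^2+e^{\kappa(m-V)}\mathcal A\Psi\ge\beta(rV_r)V_r^2+h_0 .$$
This is (c). Use (11) and let $\kappa\downarrow\beta(m)/(4\lambda)$.

(ii) Let $k+\ell r$ and $h_0+h_1r$ be supporting lines of $\omega$ and $\tilde\omega$ at $\sqrt{\lambda\tau}$. Call the resulting barrier $\Psi^\tau$. It satisfies (a) and (c), and for $\tau=t_0$ the slope bound in (11) is the claimed estimate.

It remains to check (b). Choose $\Lambda$ larger than the slope bound for $\Psi^T$. Then Lemma 2 applies to $\Psi^T$ and gives $u(t,x)-u(t,y)\le\Psi^T(t,|x-y|)$. For $\tau<T$, concavity shows that the slopes $\ell,h_1$ are at least those chosen for $T$. Each barrier differs from its term $(\ell+h_1t)z$ by a bounded function. Hence $\Psi^T-\Psi^\tau$ is bounded above, and so is the function $w$ associated with $\Psi^\tau$.

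(iii) Choose $k,\ell\ge0$ with $\omega(r)\le k+\ell r$, and apply Lemma 2 on $[0,T]$ to
$$V=k+Ct+\big(\ell+(h_1+1)t\big)z.$$
Its slope is at most $\Lambda=\Gamma e^{LT}(\ell+(h_1+1)T)$, whatever $C$ is. Since $q<2$, for large $C$ and all $r>0$,
$$\mathcal AV\ge C+(h_1+1)r\ge h_0+h_1r+\big(c_0+c_1(\Lambda r)^{q-1}\big)\Lambda^2 .$$
So (a)–(c) hold, and $\operatorname{osc}_{[0,T]}u\le k+CT+\Lambda$. ∎

Part (i), with $\tau=(t_0\wedge1)/2$ and $\beta(s)=c_0+c_1s^{q-1}$, contains [PP, Theorem 4.5]. There the superlinear term carries an extra factor that tends to $0$ with $r$. It suffices to choose $R$ so that this factor is at most $1$ on $(0,R)$. Part (ii) contains [PP, Theorem 3.21 and Corollary 4.18], and part (iii) contains [PP, Theorem 4.16(i)].

**Remark on numerical constants.** Part (i) with $\beta=0$ gives [PP, Theorem 3.3] with different explicit constants. To recover theirs, use a parabola in $z$ in place of the exponential. Take $m>0$, $\tau=t_0/2$ and $d=\sqrt{t_0\wedge1}$, and define $z$ with $R=1$ and $L=0$. On the interval of $r$ where $z\le d$, put
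$$V=m\Big(1-\frac t\tau\Big)+C\Big(dz-\frac{z^2}2\Big),\qquad C=\frac{h_0+m/\tau}{4\lambda}+\frac{2m}{d^2}.$$
This function is increasing and concave in $r$, and $V\ge m$ when $t=0$ or $z=d$. Also $\mathcal AV\ge4\lambda C-m/\tau\ge h_0$. Lemma 2 gives
$$\operatorname{Lip}u(t_0)\le\Gamma Cd\le\Gamma\Big[\Big(2+\frac1{2\lambda}\Big)\frac md+\frac{h_0d}{4\lambda}\Big].$$
The bound in [PP] has $2+1/\lambda$ in place of $2+1/(2\lambda)$.

We do not treat the other complements in [PP]: Hölder and local estimates, zeroth-order terms, the variable ellipticity condition of their Section 3.4, and Liouville theorems.

## References

[AC] B. Andrews and J. Clutterbuck, *Time-interior gradient estimates for quasilinear parabolic equations*, Indiana Univ. Math. J. 58 (2009); arXiv:1306.1281.

[CIL] M. G. Crandall, H. Ishii and P.-L. Lions, *User's guide to viscosity solutions of second order partial differential equations*, Bull. Amer. Math. Soc. 27 (1992), 1–67.

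[CLN] E. Chasseigne, O. Ley and T.-T. Nguyen, *A priori Lipschitz estimates for solutions of local and nonlocal Hamilton–Jacobi equations with Ornstein–Uhlenbeck operator*, arXiv:1705.00921.

[Co] G. Conforti, *Coupling by reflection for controlled diffusion processes: turnpike property and large time behavior of Hamilton Jacobi Bellman equations*, arXiv:2206.04009.

[DN] N. Dirr and V. D. Nguyen, *Some new results on Lipschitz regularization for parabolic equations*, J. Evol. Equ. 19 (2019), 1149–1166.

[Eb] A. Eberle, *Reflection couplings and contraction rates for diffusions*, Probab. Theory Related Fields 166 (2016); arXiv:1305.1233.

[IL] H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.

[Li] X. Li, *Modulus of continuity estimates for fully nonlinear parabolic equations*, arXiv:2006.16631.

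[LN] O. Ley and V. D. Nguyen, *Lipschitz regularity results for nonlinear strictly elliptic equations and applications*, arXiv:1607.03623.

[LR] T. Lindvall and L. C. G. Rogers, *Coupling of multidimensional diffusions by reflection*, Ann. Probab. 14 (1986), 860–872.

[PP] A. Porretta and E. Priola, *Global Lipschitz regularizing effects for linear and nonlinear parabolic equations*, J. Math. Pures Appl. 100 (2013); arXiv:1111.1748. Numbering follows the revised arXiv version.

[PR] A. Porretta and D. F. Redaelli, *Hypocoercivity estimates via maximum principle in short and long time scales*, arXiv:2611.26851.

[PW] E. Priola and F.-Y. Wang, *Gradient estimates for diffusion semigroups with singular coefficients*, J. Funct. Anal. 236 (2006), 244–264.
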